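\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\as}{\mathfrak a}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Embedded hypersurfaces on spheres with large constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and $\Lambda>0$ be given. We prove that if $H$ is large enough, then a closed embedded hypersurface of $S^{n+1}$ with constant mean curvature $H$, first Betti number at most one and total curvature $\int|A|^n\le\Lambda H$ is a round sphere or a rotational hypersurface. This extends the classification of embedded CMC tori in $S^3$ to all dimensions when $H$ is large. The bound on the total curvature cannot be replaced by the corresponding bound on the area: for every $n\ge3$ and every large $H$ there is a non rotational embedded CMC hypersurface, diffeomorphic to $S^{n-1}\times S^1$, with area $O(H^{1-n})$. We also prove, for every $H>0$, that a non round closed embedded CMC hypersurface meets or links every great $(n-1)$-sphere. If its first Betti number vanishes and $H\ge1$, its area is therefore at least $c_nH^{2-n}$.
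\end{abstract}

\maketitle

\section{Introduction}

Rotational hypersurfaces of $S^{n+1}$ with constant mean curvature (CMC) were described by Otsuki \cite{O} in the minimal case and by do Carmo and Dajczer \cite{DD} in general. Perdomo \cite{P} found explicit intervals of values of $H$ for which they close up without self-intersections. It is natural to ask whether these examples, the products $S^{n-1}\times S^1$ and the round spheres are the only embedded CMC hypersurfaces with such a simple topology. For $n=2$ this was conjectured by Pinkall and Sterling \cite{PS} and proved by Andrews and Li \cite{AL}, following Brendle's solution of the Lawson conjecture \cite{Br}. Their proof uses the fact that a CMC torus has no umbilics. For $n\ge3$, the characterizations known to us assume that there are only two principal curvatures, as in \cite{AHL}, or that the second fundamental form is sharply pinched, as in \cite{AC}.

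The main result of this paper, Theorem \ref{main}, answers the question in every dimension when $H$ is large and the total curvature is of the expected size. It says that for $H\ge H_0(n,\Lambda)$, a closed embedded CMC hypersurface $\Sigma\subset S^{n+1}$ with
$$b_1(\Sigma)\le1\qquad\hbox{and}\qquad\int_\Sigma|A|^n\le\Lambda H$$
is round or rotational. We assume no symmetry, no pointwise curvature bound and nothing about the position of $\Sigma$. The integral is scale invariant. The examples in \cite{P} have $O(H)$ lobes, and each lobe contributes a bounded amount to it, however small the necks are.

The bound on the total curvature implies that the area is $O(H^{1-n})$. Theorem \ref{examples} shows that for $n\ge3$ this area bound alone does not imply the conclusion, even for hypersurfaces diffeomorphic to $S^{n-1}\times S^1$. Those examples are found by the equivariant method of Hsiang \cite{Hs}; see \cite{FT} for recent constructions of this kind. What we need from them is the area bound for large $H$. Hypersurfaces with large $H$ and more complicated topology have been obtained by gluing spheres along geodesics \cite{Bu}.

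In Euclidean and hyperbolic space, cylindrically bounded embedded CMC hypersurfaces are rotational by the work of Korevaar, Kusner, Meeks and Solomon \cite{KKS,KKMS}. There the moving planes start away from the hypersurface. On the sphere they cannot, since every great sphere meets every great circle. Instead, we first find finitely many almost round cross sections of $\Sigma$. Reflection then carries symmetry from two sections to the one between them, across any small necks. A Liouville theorem shows that the symmetry improves in the process, and so it must be exact.

The function $\alpha$ of Section \ref{sec:refl} and the use of tilted planes are adapted from \cite{KKS}. The height estimate follows Serrin \cite{Se}, and the gradient estimate follows Korevaar \cite{K}. Unwinding the angle around a great circle is an idea used by Ros \cite{R} for minimal surfaces. Here it gives Theorem \ref{link}, which extends Alexandrov's theorem beyond the hemisphere and holds for every $H>0$.

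Our threshold $H_0$ comes from a compactness argument and is not explicit. We do not obtain a classification for smaller $H$. For $n=2$, Theorem \ref{main} is contained in \cite{AL}.

\section{Preliminaries}

Throughout, $n\ge2$ and $\Sigma$ is a closed connected embedded hypersurface of the unit sphere $S^{n+1}\subset\R^{n+2}$ with constant mean curvature $H>0$. We put $h=1/H$. The unit normal $\nu$ is chosen so that $\Delta x=-nx+nH\nu$, and $\Omega$ is the component of $S^{n+1}\setminus\Sigma$ into which it points. For $a\in\R^{n+2}$ let $\ell_a=\langle x,a\rangle$ and $f_a=\langle\nu,a\rangle$. If $K$ is a Killing field and $\varphi=K\cdot\nu$, then
\begin{equation}\label{basic}
\Delta\ell_a=-n\ell_a+nHf_a,\qquad \Delta\varphi=-(|A|^2+n)\varphi,\qquad |A|^2\ge nH^2 .
\end{equation}
We say that $\Sigma$ is {\em round} if it is a geodesic sphere. We say that it is {\em rotational} if it is invariant under the group $O(n)$ of isometries that fix some great circle pointwise.

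We will use the following standard facts.
\begin{enumerate}
\item[(a)] CMC hypersurfaces are real analytic.
\item[(b)] If $\Sigma$ lies in an open hemisphere, then it is round \cite{A}.
\item[(c)] If $H\ge1$ and $p\in\Sigma$, the component of $\Sigma\cap B_{h/2}(p)$ through $p$ has area at least $c_nh^n$, by the monotonicity formula. Hence $\Sigma$ can be covered by $C_n|\Sigma|H^n$ balls of radius $h$.
\item[(d)] There is $\epsilon_0(n)>0$ such that if $H\ge1$, $r\le h$ and $\int_{\Sigma\cap B_r(p)}|A|^n\le\epsilon_0$, then $|A|\le C_n/r$ on $\Sigma\cap B_{r/2}(p)$. This is the point selection argument of \cite{CS}: otherwise a rescaled limit would have $|A|=1$ at some point and zero total curvature.
\end{enumerate}

The {\em corank} of $\Sigma$ is the largest rank of a free quotient of $\pi_1(\Sigma)$. It is at most $b_1(\Sigma)$, and for $n=2$ it is the genus. Suppose we cut $\Sigma$ along finitely many disjoint closed connected two-sided hypersurfaces. The {\em dual graph} has a vertex for each piece and an edge for each cut. The group $\pi_1(\Sigma)$ maps onto the fundamental group of this graph. So if the corank is at most one, the graph has at most one cycle.

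Given a great circle $\gamma$ and a point $o\in\gamma$, let $\Pi$ be the orthogonal projection onto $\gamma^\perp\cong\R^n$. The {\em cylindrical coordinates} of $x$ are $X=H\,\Pi x$ and $z$, where $z$ is $H$ times the signed angle from $o$ to the projection of $x$ on the plane of $\gamma$. In these coordinates we use the metric multiplied by $H^2$. Then $\Sigma$ has mean curvature $1$, and as $H\to\infty$ the metric converges smoothly on compact sets to the Euclidean one.

\section{Reflection in a pencil of hyperplanes}\label{sec:refl}

\subsection{The function $\alpha$}

An orthonormal pair $(a,b)$ determines a great $(n-1)$-sphere $B=\{\ell_a=\ell_b=0\}$, an angle $\vartheta=\arg(\ell_b+i\ell_a)$ on its complement, and a Killing field $K=\ell_ba-\ell_ab=\partial_\vartheta$. We call $(a,b)$ a {\em pencil}. Let $\sigma_t$ be the reflection $\vartheta\mapsto2t-\vartheta$.

For $x\in\Sigma\setminus B$ we define $s(x)$ as follows. If $K\cdot\nu\ge0$ at $x$, then $s(x)=0$. Otherwise the orbit of $-K$ starting at $x$ enters $\Omega$, and $2s(x)$ is the angle it travels before it first returns to $\Sigma$. Given a continuous branch of $\vartheta$, we put
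$$\alpha=\vartheta-s .$$
This function is upper semicontinuous. If $\vartheta(x)>t$, the inequality $\alpha(x)\le t$ means that $K\cdot\nu<0$ at $x$ and that the open arc from $x$ to $\sigma_tx$ lies in $\Omega$. For $E\subset\Sigma$, we write $\partial E$ for its boundary in $\Sigma$.

\begin{lem}\label{maxp}
Let $E\subset\Sigma\setminus B$ be a compact set on which $\vartheta$ has a continuous branch. Let $t=\max_E\alpha$ and $M=\{x\in E:\alpha(x)=t\}$. If $M\cap\partial E=\emptyset$, then $\Sigma=M\cup\sigma_tM$.
\end{lem}

\begin{proof}
Each $x\in M$ is a local maximum of $\alpha$ on $\Sigma$. We consider three cases.

If $K\cdot\nu>0$ at $x$, then $\vartheta$ has a local maximum at $x$. So $\Sigma$ touches the totally geodesic hypersurface $\{\vartheta=t\}$ from below, while its mean curvature vector points up. This is impossible.

If $K\cdot\nu<0$ at $x$, then $y=\sigma_tx\in\Sigma$. For $x'$ in a small neighborhood $U$ of $x$ in $\Sigma$, the arcs from $x'$ to $\sigma_tx'$ lie in $\Omega$, and they fill a one-sided neighborhood of $\sigma_tU$. Thus $\Sigma$ and $\sigma_tU$ touch at $y$ without crossing, and they have the same mean curvature vector there. By the strong maximum principle they coincide near $y$. It follows that $\alpha=t$ near $x$.

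If $K\cdot\nu=0$ at $x$, then $\sigma_t$ fixes $x$ and $\nu(x)$. Near $x$, write $\Sigma$ as the graph of a function $w$ over its tangent plane, with $\Omega$ above the graph. On the half where $\vartheta>t$, the inequality $\alpha\le t$ gives $w\ge w\circ\sigma_t$. These two functions solve the same equation. They agree on the boundary of that half, and their gradients agree at $x$. By Hopf's lemma they are equal. So $\Sigma$ is symmetric near $x$, and $\alpha=t$ on the half $\vartheta\ge t$.

We have shown that the nonempty compact set $M\cup\sigma_tM$ is open in $\Sigma$. Since $\Sigma$ is connected, the lemma follows.
\end{proof}

On the hemisphere $\ell_b>0$ we always use the branch $\vartheta=\arctan(\ell_a/\ell_b)$.

\begin{cor}\label{refl}
Suppose $\Sigma$ is not round. Let $E\subset\Sigma\cap\{\ell_b\ge\frac12\}$ be compact and let $|t_0|\le\frac\pi6$. If $\alpha\le t_0$ on $\partial E$, then $\alpha\le t_0$ on $E$.
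\end{cor}

\begin{proof}
Otherwise Lemma \ref{maxp} applies with $t>t_0$. On $M$ we have $t\le\vartheta\le\frac\pi3<t+\frac\pi2$. So $\Sigma=M\cup\sigma_tM$ lies in an open hemisphere, which contradicts (b).
\end{proof}

\subsection{A convex hull property}

\begin{lem}\label{hull}
Suppose $\Sigma$ is not round and $H\ge4$. If $E\subset\Sigma$ is compact and $\diam E\le\frac12$, then $E$ lies within distance $5h$ of the convex hull of $\partial E$.
\end{lem}

\begin{proof}
Let $p\in E$ be at distance $d>0$ from the convex hull. Let $b$ be the nearest point of the hull, and let $a$ be the unit vector at $b$ that points toward $p$. Then $\ell_a\le0$ on $\partial E$ and $\ell_b\ge\cos1>\frac12$ on $E$. By Corollary \ref{refl}, $\alpha\le0$ on $E$. Therefore $\varphi=K\cdot\nu=\ell_bf_a-\ell_af_b$ is negative on $E_+=E\cap\{\ell_a>0\}$.

Let $w=(\frac H4\ell_a+\varphi)/\ell_b$. By \eqref{basic}, on $E_+$ we have
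$$\dv(\ell_b^2\nabla w)=|\varphi|\Big(|A|^2\ell_b+nHf_b-\frac{nH^2}4\Big)\ge nH|\varphi|\Big(\frac H4-1\Big)\ge0 .$$
On $\partial E_+$ we have $\ell_a=0$, and so $w\le0$ there. Hence $w\le0$ on $E_+$. This gives $\sin d=\ell_a(p)\le4h$. Since $d\le\frac12$, we get $d\le5h$.
\end{proof}

\subsection{Hypersurfaces that avoid a great $(n-1)$-sphere}

If $\Sigma\cap B=\emptyset$, we say that $\Sigma$ {\em links} $B$ when $\vartheta:\Sigma\to\R/2\pi{\bf Z}$ is not homotopic to a constant.

\begin{thm}\label{link}
A closed embedded hypersurface of $S^{n+1}$ with constant mean curvature $H>0$ that is not round meets or links every great $(n-1)$-sphere.
\end{thm}

\begin{proof}
Suppose that $\Sigma$ neither meets nor links $B$. The same then holds for every $B'$ close to $B$. By Lemma \ref{maxp} with $E=\Sigma$, each such $B'$ lies in a hyperplane of symmetry of $\Sigma$.

Let $G\subset O(n+2)$ be the symmetry group of $\Sigma$, and let $\mathcal N\subset\R P^{n+1}$ be the set of normals of its hyperplanes of symmetry. A compact Lie group has finitely many conjugacy classes of involutions, so $\mathcal N$ is a finite union of orbits of $G$. We have seen that $\mathcal N$ meets every line in an open set of projective lines. The space of lines has dimension $2n$, and the lines through a point form a family of dimension $n$. So some orbit in $\mathcal N$ has dimension at least $n$.

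Let $a$ be a point of this orbit and let $a(\tau)$ be a curve in the orbit through $a$. Differentiating the product of the reflections in $a(\tau)^\perp$ and $a^\perp$, we see that $a\wedge a'(0)$ belongs to the Lie algebra of $G$. For $a'(0)$ in an $n$-dimensional space, these elements generate a copy of $\mathfrak{so}(n+1)$. Thus $\Sigma$ is an orbit of $SO(n+1)$, and it is round.
\end{proof}

\begin{cor}
If $H\ge1$, $b_1(\Sigma)=0$ and $\Sigma$ is not round, then $|\Sigma|\ge c_nH^{2-n}$.
\end{cor}

\begin{proof}
Since $b_1(\Sigma)=0$, the hypersurface links no great $(n-1)$-sphere, so it meets all of them. A random one meets a given ball of radius $h$ with probability at most $C_nh^2$. By (c), $1\le C_n|\Sigma|H^{n-2}$.
\end{proof}

For $n\ge4$, the products $S^{n-2}(r)\times S^2(\sqrt{1-r^2})$ with small $r$ show that this exponent is optimal.

\section{Cross sections of hypersurfaces with large mean curvature}\label{sec:sections}

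In this section and the next we consider a sequence of non round hypersurfaces $\Sigma_j$ with
\begin{equation}\label{standing}
H_j\to\infty,\qquad \hbox{corank}(\Sigma_j)\le1,\qquad\int_{\Sigma_j}|A|^n\le\Lambda H_j .
\end{equation}
We usually omit the index $j$, assume it is large, and pass to subsequences freely. The constants $c,C>0$ do not depend on $j$. By \eqref{basic} we have $|\Sigma|\le\Lambda H^{1-n}$. So by (c), $\Sigma$ is covered by $CH$ balls of radius $h$. We fix $\delta=1/100$.

\subsection{A closed chain of thin pieces}

\begin{lem}\label{chain}
The hypersurface $\Sigma$ is a union of compact connected sets $F_i$, $i\in{\bf Z}/k{\bf Z}$, with disjoint interiors, such that:
\begin{enumerate}
\item $14\le k\le C$ and $4\delta\le\diam F_i\le11\delta$;
\item $\partial F_i=Y_i\cup Y_{i+1}$, where each $Y_i$ is a closed connected hypersurface of $\Sigma$ with diameter at most $Ch$;
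\item if $p_i\in Y_i$ and $m\le3$, then $F_i\cup\dots\cup F_{i+m-1}$ lies within distance $Ch$ of the segment from $p_i$ to $p_{i+m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix finitely many great $n$-spheres that divide $S^{n+1}$ into cells of diameter at most $\delta$, and move them by a random rotation. A ball of radius $h$ meets one of them with probability $O(h)$, and it meets the intersection of two of them with probability $O(h^2)$. So we can choose the rotation such that $\Sigma$ is transversal to these spheres, avoids their pairwise intersections, and meets their union inside at most $C$ balls of radius $h$. The components of the intersection are disjoint cuts of diameter at most $Ch$. Their dual graph has at most one cycle.

Call a {\em branch} a part of $\Sigma$ that is bounded by a single cut and corresponds to a tree. We claim that every branch has diameter at most $Ch$, and we argue by induction on the number of pieces. A branch consists of one piece with smaller branches attached, so its diameter is at most $3\delta$. Then Lemma \ref{hull} places it within $5h$ of the convex hull of its cut, which proves the claim.

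If the graph were a tree, we would get $\diam\Sigma\le3\delta$. But $\diam\Sigma\ge\frac\pi2$ by (b). So there is exactly one cycle. Each piece on the cycle, together with its branches, has diameter at most $3\delta$ and is bounded by two cuts. Going around the cycle, join consecutive sets until the diameter reaches $4\delta$, and add any remainder to the last group. This gives the sets $F_i$, and $k\ge14$ because $\diam\Sigma\ge\frac\pi2$. By (c), each $F_i$ has area at least $cH^{1-n}$, so $k\le C$. Item (3) follows from Lemma \ref{hull}.
\end{proof}

In particular, the polygon with vertices $p_i$ has sides of length at least $3\delta$ and angles $\pi-O(h)$.

\subsection{Round sections}

\begin{lem}\label{round}
For each $i$ there are cylindrical coordinates about the great circle through $p_i$ and $p_{i+1}$, with origin at distance at least $\delta$ from both points, and there are $\eta>0$ and $c_i\in\R^n$, with the following properties.
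\begin{enumerate}
\item $F_i$ contains a radial graph
$$U_i=\{X=c_i+u_j(z,\omega)\,\omega\ :\ |z|\le\eta,\ \omega\in S^{n-1}\},$$
where $u_j$ converges smoothly to a positive function of $z$ alone.
\item The region of the slab $|z|\le\eta$ enclosed by $U_i$ lies in $\Omega$.
\item $Z_i=U_i\cap\{z=0\}$ separates $Y_i$ from $Y_{i+1}$ in $F_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $D$ such that $|X|\le D$ on $F_i$ and $\diam Y_i,\diam Y_{i+1}\le Dh$.

{\em Step 1. A smooth limit.} Along the middle third of the segment $p_ip_{i+1}$ there are $cH/\eta$ disjoint cylinders of rescaled radius $10D$ and length $8\eta$. One of them carries total curvature at most $C\eta$, and we fix $\eta$ such that $C\eta\le\epsilon_0$. By (d), the rescaled curvature of $\Sigma$ is bounded in the concentric cylinder $Q$ of radius $9D$ and length $4\eta$. The rescaled area is bounded too, by \eqref{basic}. So $\Sigma\cap Q$ converges smoothly to a properly immersed Euclidean hypersurface $\Sigma_\infty$ of mean curvature $1$, whose sheets do not cross.

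Two sheets cannot touch if the region between their approximations lies in $\Omega$. Indeed, their mean curvature vectors would point toward each other, and the difference of their graph functions would have negative Laplacian at a minimum. So at most two sheets pass through a point, and if there are two, their normals point away from each other. Let $\Omega_\infty$ be the set of points that have a neighborhood contained in $\Omega_j$ for all large $j$. It is an open set bounded by $\Sigma_\infty$, and it contains a one-sided neighborhood of each sheet.

Move the origin slightly so that $\Sigma_\infty$ is transversal to $\{z=0\}$. Cut $F_i$ along the components of $F_i\cap\{z=0\}$. The dual graph is a tree, since otherwise the corank of $\Sigma$ would be at least two. Hence one of these components, $Z_i$, separates $Y_i$ from $Y_{i+1}$. It converges to a closed connected hypersurface $Z$ immersed in $\{z=0\}$. After decreasing $\eta$, the component $N$ of $\Sigma_\infty\cap\{|z|<2\eta\}$ that contains $Z$ is a collar of $Z$.

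{\em Step 2. The maximum is attained on $Z$.} Fix a unit vector $e\in\R^n$. Define $\alpha_\infty$ on $N$ like $\alpha$, using the function $X\cdot e$, segments in the direction $-e$, and the open set $\Omega_\infty$. Let $t=\max_Z\alpha_\infty$. Since $Z$ is closed, $e$ is tangent to it at some point, and so $t\ge-D$. Segments that leave $Q$ give smaller values and play no role. We claim that
\begin{equation}\label{claim}
\alpha_\infty\le t\quad\hbox{on }N .
\end{equation}

Let $o$ be the origin and let $v$ be the unit vector at $o$ pointing to $p_{i+1}$. Consider the pencil
$$a=\cos\beta\,e-\sin\beta\,v,\qquad b=o,\qquad\beta=C_1h .$$
If $C_1$ is large, then $H\alpha\le H\vartheta\le-D$ on $Y_{i+1}$. On the other hand $\beta\to0$, so in cylindrical coordinates $H\vartheta$ converges to $X\cdot e$ and the orbits converge to lines parallel to $e$. Segments in $\Omega_\infty$ persist in $\Omega_j$. Therefore, for each $t'>t$, we have $H\alpha\le t'$ on $Z_i$ when $j$ is large. By Corollary \ref{refl}, $H\alpha\le t'$ on the whole part of $F_i$ between $Z_i$ and $Y_{i+1}$. The opposite tilt gives the same inequality on the other part of $F_i$.

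Now let $j\to\infty$ and $t'\to t$. On $N\cap\{X\cdot e>t\}$ we get $\nu\cdot e\le0$. This Jacobi field cannot vanish on an open set, for then $e$ would be tangent to $Z$ everywhere by (a). So it is negative. Let $x$ be a point of this part of $N$, and let $I_x$ be the open segment from $x$ to its reflection in $\{X\cdot e=t\}$.

If $x\notin Z$, the arcs that start near $x$ sweep out a fixed neighborhood of any given point of $I_x$. So $I_x\subset\Omega_\infty$. If $x\in Z$ and $y\in I_x$, it follows that all points near $y$ with $z\ne0$ are in $\Omega_\infty$. Since $\Sigma_\infty$ is transversal to $\{z=0\}$, it cannot pass through $y$. Thus again $I_x\subset\Omega_\infty$, and \eqref{claim} is proved.

{\em Step 3. Symmetry.} Let $M=\{x\in N:\alpha_\infty(x)=t\}$. By \eqref{claim}, its points are local maxima of $\alpha_\infty$. The three cases in the proof of Lemma \ref{maxp} apply to them, with $\Omega_\infty$ in place of $\Omega$. They show that $M$ is open near its points with $\nu\cdot e<0$, and that $N$ is locally symmetric about $\{X\cdot e=t\}$ near its other points.

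The set $M\cap Z$ is closed and nonempty. If it had only points of the first kind, it would be all of $Z$, and $e$ would be nowhere tangent to $Z$. So it has a point of the second kind. By (a), $N$ is symmetric about $\{X\cdot e=t\}$.

This holds for every $e$. All these hyperplanes contain the center $c_i$ of the smallest ball that encloses $Z$. So $N$ is a hypersurface of revolution about the line $X=c_i$, and $t=c_i\cdot e$. It has multiplicity one by Step 1. Finally, \eqref{claim} with $e=(X-c_i)/|X-c_i|$ shows that the diameters of the parallels of $N$ lie in $\Omega_\infty$. The lemma follows.
\end{proof}

\subsection{The asymmetry of a section}

For a great circle $\gamma$ with projection $\Pi$, define
$$\as_i(\gamma)=H\sup_{U_i}|\Pi x\wedge\Pi\nu| .$$
The components of $\Pi x\wedge\Pi\nu$ are the Jacobi fields of the rotations that fix $\gamma$. So, by (a), if $\as_i(\gamma)=0$ then $\Sigma$ is rotational.

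We need to know how $\as_i$ depends on $\gamma$. If $\gamma$ and $\tilde\gamma$ meet with angle $\beta$ at a point within $Ch$ of $U_i$, then
\begin{equation}\label{tilt}
|\as_i(\gamma)-\as_i(\tilde\gamma)|\le C\beta .
\end{equation}
Next let $o\in\gamma$ be within $Ch$ of $U_i$, and let $\xi\in\gamma^\perp$ with $|\xi|\le C$. Let $\gamma_\xi$ be obtained from $\gamma$ by rotating $o$ toward $\xi$ through the angle $h|\xi|$. In cylindrical coordinates about $\gamma$,
\begin{equation}\label{shift}
\as_i(\gamma_\xi)=\sup_{U_i}|(X-\xi)\wedge\Pi\nu|+O(h|\xi|).
\end{equation}

We call a sequence of great circles an {\em axis} of $U_i$ if it converges to the line $X=c_i$ in the coordinates of Lemma \ref{round}. In cylindrical coordinates about an axis, $U_i$ is again a radial graph $|X|=u_j(z,\omega)$. Moreover $H|\Pi x\wedge\Pi\nu|$ is comparable with $|\nabla_\omega u_j|$, and $\as_i(\gamma)\to0$.

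\begin{lem}\label{start}
Let $\gamma$ be an axis of $U_i$. Let $e\in\gamma^\perp$ be a unit vector, and let $b\in\gamma$ be such that $\ell_b\ge\frac12$ on $U_i$. Then, for the pencil $(e,b)$, we have $\alpha\le Ch\,\as_i(\gamma)$ on $Z_i$.
\end{lem}

\begin{proof}
Write $\as=\as_i(\gamma)$, and let $\bar u_j(z)$ be the mean of $u_j$ over $S^{n-1}$. Interior estimates for Jacobi fields give $\|u_j-\bar u_j\|_{C^1}\le C\as$ on $|z|\le\eta/2$. Let $\chi$ be a fixed cutoff function of $|X|$ that vanishes near the axis and equals $1$ near the graph. Put
$$\Phi_0=|X|^2-\bar u_j^2,\qquad\Phi=\Phi_0-\chi\,(u_j^2-\bar u_j^2).$$
Then $\Phi=0$ on the graph, and $\Phi<0$ exactly in the enclosed region.

Restrict these functions to the orbit of $K$ through a point $x\in Z_i$, with parameter $\tau=H\vartheta$. The function $\Phi_0$ is even in $\tau$. On bounded intervals it converges smoothly to $\rho^2\tau^2$ plus a constant, with $\rho\ge\frac12$. So $\Phi_0''\ge\frac14$, and also $|\Phi'-\Phi_0'|\le C\as$.

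Let $t>4C\as$, and suppose that the parameter $\tau_1$ of $x$ is greater than $t$. Then $\Phi'(\tau_1)>0$. For $2t-\tau_1<\tau<\tau_1$ we have
$$\Phi(\tau)\le-\tfrac18(\tau_1^2-\tau^2)+C\as(\tau_1-\tau)\le(\tau_1-\tau)\big(C\as-\tfrac t4\big)<0 .$$
By item (2) of Lemma \ref{round}, this means that $H\alpha(x)\le t$.
\end{proof}

\section{A classification of hypersurfaces with large mean curvature}

We keep the notation of Section \ref{sec:sections}. Let $E_i$ be the part of $F_{i-1}\cup F_i\cup F_{i+1}$ that lies between $Z_{i-1}$ and $Z_{i+1}$. It contains $U_i$, its boundary is $Z_{i-1}\cup Z_{i+1}$, and its diameter is less than $\frac12$. The next lemma is the key step.

\begin{lem}\label{key}
Let $\gamma$ be a great circle such that $|X|\le C$ on $E_i$, with origin $o\in\gamma$ within $Ch$ of $Z_i$. Let $\varepsilon_j>0$ tend to zero. Suppose that $\alpha\le\varepsilon_jh$ on $E_i$ for all the pencils $(e,o)$ with $e\in\gamma^\perp$. Then
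\begin{equation}\label{wedge}
H|\Pi x\wedge\Pi\nu|\le C\varepsilon_j\,(|\Pi\nu|+h)\quad\hbox{on }E_i .
\end{equation}
If moreover $\gamma$ is an axis of $U_i$, there are $\xi_j\in\gamma^\perp$ with $|\xi_j|\le C\varepsilon_j$ and $\as_i(\gamma_{\xi_j})=o(\varepsilon_j)$.
\end{lem}

\begin{proof}
Let $\Psi=\ell_o\Pi\nu-f_o\Pi x$. For the pencil $(e,o)$ we have $K\cdot\nu=\langle e,\Psi\rangle$, and this is negative whenever $\ell_e>\tan(\varepsilon_jh)$. Taking $e$ orthogonal to $\Psi$, we get $|\Pi x\wedge\Psi|\le\tan(\varepsilon_jh)|\Psi|$. Since $\Pi x\wedge\Psi=\ell_o\,\Pi x\wedge\Pi\nu$, this gives \eqref{wedge}. From now on $\gamma$ is an axis, and we work in the rescaled metric.

{\em Step 1. A gradient estimate.} Let $\rho,L>0$. We claim that there is $c>0$ such that, for each $e$,
\begin{equation}\label{grad}
\varphi:=-\langle e,\Psi\rangle\ge c\quad\hbox{on }E_i\cap\{X\cdot e\ge3\rho,\ |z|\le L\}.
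\end{equation}
Let $x_0$ be a point of this set and put $\zeta=H\vartheta-2\rho-(z-z(x_0))^2$. The compact set $E_i\cap\{\zeta\ge0\}$ lies in a bounded region, away from $\partial E_i$. On it, $\varphi>0$ and $\Delta\varphi\le0$. Since the mean curvature is $1$, we also have $|\Delta\zeta|\le C$ there.

For $m>0$, the function $(e^{m\zeta}-1)/\varphi$ has a positive interior maximum on this set. At that point $\Delta e^{m\zeta}\le0$, that is, $m|\nabla\zeta|^2\le-\Delta\zeta\le C$. Fix $m$ so large that this forces $|\nabla\zeta|\le\frac12$. The ambient derivative of $\zeta$ in the direction of $K$ tends to $1$. Splitting $K$ into its tangent and normal parts, we get $1-o(1)\le\frac12+C\varphi$ at the maximum point. So the maximum is bounded. Since $\zeta(x_0)\ge\rho/2$, the claim follows.

{\em Step 2. The limit hypersurface.} By \eqref{grad}, away from the axis $E_i$ is locally a graph of definite size and bounded slope. Elliptic regularity then bounds all its derivatives. By \eqref{wedge}, its limits are hypersurfaces of revolution. So the radial graph $U_i$ can be continued inside $E_i$ for as long as its limit stays away from the axis. We obtain functions $u_j(z,\omega)$ that converge smoothly, on compact subsets of $I\times S^{n-1}$, to a positive function $u(z)$. Here $I$ is an open interval, and $u\to0$ at any finite endpoint of $I$.

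With $W=\sqrt{1+u'^2}$, the function $u$ satisfies Delaunay's equation
$$u^{n-1}/W-u^n=\kappa$$
for a constant $\kappa$. If $\kappa<0$, the slope would become infinite at $u=(-\kappa)^{1/n}$, which \eqref{grad} excludes. If $\kappa>0$, then $I=\R$ and $u$ is periodic or constant. If $\kappa=0$, then $u=\sqrt{1-(z-z_1)^2}$ on $I=(z_1-1,z_1+1)$. Put
$$P=u^{n-1}/W^3,\qquad q=u^{n-3}/W .$$
When $\kappa=0$ we have $P=u^{n+2}$. So in both cases $\int dz/P$ diverges at each end of $I$.

{\em Step 3. A Liouville theorem.} Let $v_j=(u_j-\bar u_j)/\varepsilon_j$. For each rotation field $R$ of $S^{n-1}$, the function $Ru_j$ solves the linearization of the CMC equation at $u_j$. By \eqref{wedge} and interior estimates, $v_j$ converges smoothly on compact sets to a function $v$, and $Rv$ solves the linearized equation at $u$.

In the limit, the two sides of \eqref{wedge} divided by $\varepsilon_j$ become $|\nabla_\omega v|/W$ and $C/W$. Therefore $|\nabla_\omega v|\le C$ on all of $I\times S^{n-1}$.

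Let $g(z)$ be the coefficient in $Rv$ of a spherical harmonic of degree $l\ge1$, with eigenvalue $\lambda_l$. The linearized equation has the form $(Pg')'=(\lambda_lq+V)g$, where $V$ does not depend on $l$. Translations orthogonal to the axis give the solution $g=1$ for $l=1$. Hence $V=-\lambda_1q$ and
$$(Pg')'=(\lambda_l-\lambda_1)\,q\,g .$$
In the variable $\int dz/P$, which runs over all of $\R$, the function $g^2$ is convex and bounded. So $g$ is constant, and it vanishes if $l\ge2$. Since $v$ has mean zero on each parallel, we conclude that $v=\xi\cdot\omega$ for a constant vector $\xi$.

On $U_i$ we now have
$$X\wedge\Pi\nu=\varepsilon_j\,\omega\wedge\xi/W+o(\varepsilon_j),\qquad\Pi\nu=-\omega/W+o(1).$$
Thus $(X-\varepsilon_j\xi)\wedge\Pi\nu=o(\varepsilon_j)$. By \eqref{shift}, we can take $\xi_j=\varepsilon_j\xi$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
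For every $n\ge2$ and $\Lambda>0$ there is $H_0$ with the following property. Let $\Sigma\subset S^{n+1}$ be a closed connected embedded hypersurface with constant mean curvature $H\ge H_0$ and
$$\int_\Sigma|A|^n\le\Lambda H .$$
If $b_1(\Sigma)\le1$, or more generally if $\pi_1(\Sigma)$ has no free quotient of rank two, then $\Sigma$ is round or rotational.
\end{thm}

\begin{proof}
Otherwise there is a sequence as in \eqref{standing} whose members are neither round nor rotational. Let $D_i$ be the disk $\{z=0,\ |X-c_i|\le1\}$ in the coordinates of Lemma \ref{round}. For points $q_i\in D_i$, write $\gamma(q_i,q_l)$ for the great circle through two of them, and define
$$\varepsilon(q_1,\dots,q_k)=\max_i\ \max_\pm\ \as_i\big(\gamma(q_i,q_{i\pm1})\big).$$
By Lemma \ref{chain}, consecutive points $q_i$ are at distance at least $\delta$, and the circles $\gamma(q_i,q_{i\pm1})$ make an angle $O(h)$ with the segment $p_ip_{i+1}$.

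Choose the points $q_i$ so as to minimize $\varepsilon$, and denote the minimum also by $\varepsilon$. It is positive because $\Sigma$ is not rotational. It tends to zero, as we see by taking the centers of the disks. Consequently each minimizing point $q_i$ tends to the center of $D_i$, and $\gamma(q_i,q_{i\pm1})$ are axes of $U_i$.

Fix $i$ and let $\gamma=\gamma(q_{i-1},q_{i+1})$. Let $o$ be the point of $\gamma$ nearest to $q_i$, and let $\xi^0=X(q_i)$ and $d=|\xi^0|$ in cylindrical coordinates about $\gamma$. By Lemma \ref{hull}, $|X|\le C$ on $E_i$, and so $d\le C$.

The circle $\gamma$ meets $\gamma(q_{i\pm1},q_i)$ at $q_{i\pm1}$ with angle at most $Cdh$. So it is an axis of $U_{i\pm1}$, and \eqref{tilt} gives
$$\as_{i\pm1}(\gamma)\le\varepsilon+Cdh .$$
By Lemma \ref{start}, $\alpha\le Ch(\varepsilon+dh)$ on $\partial E_i$ for every pencil $(e,o)$. By Corollary \ref{refl}, the same inequality holds on $E_i$. Then \eqref{wedge} gives
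$$\sup_{U_i}|X\wedge\Pi\nu|\le C(\varepsilon+dh).$$

On the other hand, rotating $o$ to $q_i$ moves $\gamma$ to a circle that meets $\gamma(q_i,q_{i+1})$ at $q_i$ with angle at most $Cdh$. By \eqref{tilt} and \eqref{shift},
$$\sup_{U_i}|(X-\xi^0)\wedge\Pi\nu|\le\varepsilon+Cdh .$$
Since $U_i$ converges to a hypersurface of revolution, $\sup_{U_i}|\xi^0\wedge\Pi\nu|\ge cd$. The last two inequalities therefore give $d\le C(\varepsilon+dh)$, and so $d\le C\varepsilon$.

It follows that $\gamma$ is an axis of $U_i$ and that $\alpha\le C\varepsilon h$ on $E_i$. Lemma \ref{key} provides a great circle $\tilde\gamma_i$, within distance $C\varepsilon h$ of $\gamma$, such that $\as_i(\tilde\gamma_i)=o(\varepsilon)$. Let $\tilde q_i$ be the point where $\tilde\gamma_i$ meets $D_i$. Then $\dist(\tilde q_i,q_i)\le C\varepsilon h$.

We do this for every $i$. The points $\tilde q_{i\pm1}$ lie within $C\varepsilon h$ of $\tilde\gamma_i$ and at distance at least $\delta$ from $\tilde q_i$. So $\gamma(\tilde q_i,\tilde q_{i\pm1})$ meets $\tilde\gamma_i$ at $\tilde q_i$ with angle at most $C\varepsilon h$. By \eqref{tilt},
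$$\varepsilon(\tilde q_1,\dots,\tilde q_k)\le o(\varepsilon)+C\varepsilon h<\varepsilon$$
for large $j$. This contradicts the choice of the points $q_i$.
\end{proof}

\section{Some non rotational examples}

In this section we show that a bound on the area is not enough in Theorem \ref{main}. Each example is swept out by rotating a small dumbbell along a great circle.

\begin{thm}\label{examples}
For every $n\ge3$ and every sufficiently large $H$, there is an embedded hypersurface of $S^{n+1}$ with constant mean curvature $H$ that is diffeomorphic to $S^{n-1}\times S^1$, has area at most $C_nH^{1-n}$, and is not rotational.
\end{thm}

\begin{proof}
Consider the hypersurfaces
$$\big(y\,\omega,\ \sqrt{1-y^2}\,\sin\theta,\ \sqrt{1-y^2}\,\cos\theta\ \zeta\big),\qquad\omega\in S^{n-2},\quad\zeta\in S^1,\quad y=y(\theta).$$
Let $W=\sqrt{(1-y^2)^2+y'^2}$ and $G(y)=\int_0^yt^{n-2}\sqrt{1-t^2}\,dt$. The mean curvature, with respect to the normal pointing toward $y=0$, equals $H$ exactly when $y$ is a critical point of
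$$\int\big(y^{n-2}W-nHG(y)\big)\cos\theta\,d\theta .$$
Along a solution, the function $\mathcal E=y^{n-2}(1-y^2)^2/W-nHG(y)$ satisfies
\begin{equation}\label{energy}
\mathcal E'=-\tan\theta\ y^{n-2}y'^2/W .
\end{equation}

For $\theta_0=s_0h$ with $0<s_0\le3$, take the solution that leaves $(\theta_0,0)$ orthogonally to $\{y=0\}$, toward smaller $\theta$. Near that point $\theta$ is a smooth even function of $y$, so the hypersurface is smooth there. The solution depends continuously on $s_0$.

We have $\mathcal E=0$ at $\theta_0$. By \eqref{energy}, $\mathcal E$ is positive and increases as $\theta$ decreases to $0$. This gives $y\le2h$. It also keeps $y$ away from zero and $y'$ bounded once the curve has left its starting point. So the solution is defined on $[0,\theta_0)$.

If $y'$ and $y''$ vanished at the same point, $y$ would be constant by uniqueness. So the zeros of $y'$ are simple. Their number $N(s_0)$ in $(0,\theta_0)$ is therefore locally constant wherever $y'(0)\ne0$.

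Put $s=H\theta$, $Y=Hy$ and $r=(n-1)/n$. As $H\to\infty$, the curve converges to the half circle $Y^2+(s-s_0+r)^2=r^2$, smoothly until it returns to the axis. So for large $H$ we have $N(\frac32r)=1$, with $y'(0)\ne0$.

We claim that $N(\frac52r)\ge2$. Otherwise $Y$ is increasing on $(0,r)$, and so it tends uniformly to zero on $(0,\frac r2]$. Then $0<Y'\le1$ at some point of $(\frac r4,\frac r2)$. Wherever $|Y'|\le1$, the Euler--Lagrange equation gives $Y''\ge c/Y-C$; here we use that $n\ge3$. So, moving to the left from that point, $Y'$ reaches zero before $s$ does. This contradiction proves the claim.

Hence there is a first $s_0\in(\frac32r,\frac52r]$ for which $y'(0)=0$. For this value, $y$ has a nondegenerate minimum at $\theta=0$ and exactly one critical point in $(0,\theta_0)$. The even extension of $y$ to $[-\theta_0,\theta_0]$ defines an embedded CMC hypersurface diffeomorphic to $S^{n-1}\times S^1$. Its profile curve has length $O(h)$ and $y\le2h$, so its area is $O(h^{n-1})$.

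At $\theta=0$, the principal curvature is $\sqrt{1-y^2}/y$ in the directions of $\omega$ and $-y/\sqrt{1-y^2}$ in the direction of $\zeta$. In the direction of $\theta$ it is strictly smaller than both, because $y''(0)>0$. So there are three distinct principal curvatures, while a rotational hypersurface has at most two.
\end{proof}

By Theorem \ref{main}, these examples satisfy $H^{-1}\int|A|^n\to\infty$ as $H\to\infty$.

\end{document}
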